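\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\da}{D^{\alpha}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Initial values and continuity of weak solutions to fractional diffusion equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a diffusion equation with a Caputo derivative of order $\al\in(0,1)$, coefficients that are only measurable in $x$ and $t$, and a source in $L^p(0,T;H^{-1})$, $p\ge2$. For $1/\al<p\le 2/\al$ the weak solution is continuous with values in the natural trace space and takes its initial value, although maximal $L^p$-regularity fails for every $p>2$. If the ellipticity ratio is $K$, the range of $p$ extends beyond $2/\al$ by an amount of exact order $(\log K)^{-2}$.
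\end{abstract}

\noindent\textbf{Mathematics Subject Classification}: 35R11, 35B65, 35D30, 26A33.

\section{Introduction}

The weak formulation of a time-fractional diffusion equation contains the initial datum only inside a fractional integral. One therefore has to prove separately that the solution takes this value. Kubica and Yamamoto \cite{KY} did so for orders $\al>\frac12$. For $\al\le\frac12$ they treated the Laplacian and left the general elliptic operator open. Here we prove continuity and attainment of the initial value for every $\al\in(0,1)$ and measurable coefficients, and we find the exact range of exponents in which the natural statement holds.

We also determine how this range depends on the ellipticity ratio. The dependence is logarithmic, because of the extra dissipation produced by the memory term. The proofs rest on a weighted energy estimate for Galerkin approximations and on an example in which shear flows move one Fourier mode to higher and higher frequencies.

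Recall that
\[
I^\beta g(t)=\frac1{\Gamma(\beta)}\int_0^t(t-t')^{\beta-1}g(t')\,dt',\qquad \da u=\frac d{dt}I^{1-\al}(u-u_0).
\]
Let $T<\infty$ and let $\Omega\subset\mathbb R^N$, $N\ge2$, be any bounded domain. The problem is
\begin{equation}\label{main}
\da u=Lu+f\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $Lu=\dv(a\nabla u)+b\cdot\nabla u+cu$. The coefficients are real and measurable in $(x,t)$, and $a$ need not be symmetric. We assume that
\begin{gather}
a\xi\cdot\xi\ge\lambda|\xi|^2,\quad |a\xi|\le\mu|\xi|\quad(\xi\in\mathbb R^N),\qquad \lambda>0,\quad K:=\mu/\lambda,\label{ell}\\
b\in L^\infty(0,T;L^r(\Omega)),\quad c\in L^\infty(0,T;L^{r/2}(\Omega))\quad\text{for some }r>N.\label{low}
\end{gather}
Condition \eqref{low} is the one used in \cite{KY}. A \emph{weak solution} is a function $u\in L^2(0,T;H^1_0(\Omega))$ such that $u=u_0+I^\al(Lu+f)$ in $H^{-1}(\Omega)$. This is equivalent to the definition in \cite{KY,Z1}, and it makes sense for any $u_0\in H^{-1}(\Omega)$. The starting point is the following result.

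\begin{theorem}[{\cite[Theorem 3.1]{Z1}, \cite[Theorem 2]{KY}}]\label{known}
Let $u_0\in L^2(\Omega)$ and $f\in L^2(0,T;H^{-1}(\Omega))$. Then \eqref{main} has a unique weak solution, and
$\|u\|_{L^2(0,T;H^1_0)}\le C(\|u_0\|_{L^2}+\|f\|_{L^2(0,T;H^{-1})})$.
If $\al>\frac12$, then $u\in C([0,T];H^{-1}(\Omega))$ and $u(0)=u_0$.
\end{theorem}

For $\al\le\frac12$ and $L=\Delta$, Theorem 3 of \cite{KY} gives continuity in a dual space whose order grows as $\al\to0$. It assumes that fractional time derivatives of $f$ lie in such spaces. We assume integrability of $f$ instead, and the two hypotheses are not comparable.

Other results need more from the operator or from the source. For time-independent operators the role of the exponents $1/\al$ and $2/\al$ is studied in \cite{VL}. For functions with maximal $L^p$-regularity the trace space is known to be a real interpolation space \cite{KW}. Maximal regularity has been proved under some regularity of the coefficients in $x$ \cite{DK} or in $t$ \cite{HLZ}. De Giorgi--Nash theorems \cite{Z2,ACV} allow measurable coefficients, but they concern scalar equations and need more spatial integrability than $f(t)\in H^{-1}$.

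To state our result, let
\[
B^s_q=(H^{-1}(\Omega),H^1_0(\Omega))_{\frac{1+s}2,q},\qquad \cH^s=B^s_2\qquad(-1<s<1).
\]
Thus $\cH^0=L^2(\Omega)$. We write $L^{p,q}$ for the Lorentz space, so that $L^{p,p}=L^p$.

\begin{theorem}\label{cont}
For every $\al\in(0,1)$ there is $c_\al>0$, depending only on $\al$, with the following property. Assume \eqref{ell}, \eqref{low} and put $\sigma=c_\al/\log^2(2K)$. Let $p>2$ and $1\le q<\infty$, or let $p=q=2$. Suppose that
\[
s:=1-\frac2{\al p}\in(-1,\sigma).
\]
If $u_0\in B^s_q$ and $f\in L^{p,q}(0,T;H^{-1}(\Omega))$, then \eqref{main} has a unique weak solution. It satisfies $u\in C([0,T];B^s_q)$, $u(0)=u_0$ and
\begin{equation}\label{est}
\|u\|_{C([0,T];B^s_q)}\le C\big(\|u_0\|_{B^s_q}+\|f\|_{L^{p,q}(0,T;H^{-1})}\big).
\end{equation}
If $s>0$, then the same bound holds for the norm of $u$ in $C^{\al s/2}([0,T];L^2(\Omega))$.
\end{theorem}

The constant $C$ depends only on $\al,p,q,\lambda,\mu,T,\Omega,r$ and the norms in \eqref{low}. For $p=q=2$ and $\al>\frac12$ we get $\cH^{1-1/\al}$ in place of the space $H^{-1}$ of Theorem~\ref{known}. The proof uses no maximum principle and applies without change to strongly elliptic systems. The case $s=0$ gives a fractional version of Lions' continuity theorem.

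\begin{coro}\label{cor}
Let $\al\in(0,1)$, $u_0\in L^2(\Omega)$ and
\[
f\in L^{2/\al,2}(0,T;H^{-1}(\Omega))+L^{p}(0,T;L^2(\Omega)),\qquad p\ge2,\quad p>1/\al .
\]
Then $u\in C([0,T];L^2(\Omega))$ and $u(0)=u_0$.
\end{coro}

In particular, the continuity in $L^2(\Omega)$ stated in \cite[Theorem 4]{KY} needs neither $\nabla a\in L^\infty$ nor $u_0\in H^1_0(\Omega)$.

The condition $s>-1$, that is, $p>1/\al$, is necessary even for $L=\Delta$. Indeed, let $\al\le\frac12$. Since $t^{\al-1}$ is not in $L^{1/(1-\al)}$ near $0$, there is $h\in L^{1/\al}(0,T)$ such that $I^\al h$ is unbounded on every interval $(0,\ep)$. If $\varphi$ is a Dirichlet eigenfunction, then $u=\varphi I^\al h$ is a weak solution with source in $L^{1/\al}(0,T;L^2(\Omega))$, and it has no limit at $t=0$ even as a distribution.

The upper bound on $s$ has the right order, already for the symmetric scalar equations of \cite{KY}.

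\begin{theorem}\label{sharp}
For every $\al\in(0,1)$ there are $C_\al$ and $K_\al$ with the following property. Let $K\ge K_\al$ and $s=C_\al/\log^2K$. On any $\Omega\times(0,T)$ there are a symmetric matrix $a$ satisfying \eqref{ell} and a source $f\in L^\infty(0,T;H^{-1}(\Omega))$ such that the weak solution with $b=0$, $c=0$, $u_0=0$ belongs neither to $L^\infty(0,T;\cH^s)$ nor to $C^s([0,T];L^2(\Omega))$.
\end{theorem}

Hence, among $p\ge2$, the conclusion of Theorem~\ref{cont} holds for all uniformly elliptic operators exactly when $1/\al<p\le2/\al$. For large $K$, the best spatial gain and the best H\"older exponent in time are both comparable to $(\log K)^{-2}$. We do not determine the constant in this asymptotic behaviour. For comparison, when $\al=1$ a small H\"older exponent in time was obtained in \cite{ABES}, and in one dimension the range of higher integrability of the gradient has size of order $K^{-1/2}$ \cite{DL}.

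Finally, Theorem~\ref{cont} cannot be deduced from maximal regularity.

\begin{theorem}\label{nomr}
Let $\al\in(0,1]$ and $p>2$. There are a symmetric matrix $a$ satisfying \eqref{ell} for some $\lambda,\mu$ and a source $f\in C_0^\infty(\Omega\times(0,T))$ such that the weak solution with $b=0$, $c=0$, $u_0=0$ is not in $L^p(0,T;H^1_0(\Omega))$.
\end{theorem}

For $\al=1$ this was proved with complex non-Hermitian coefficients in \cite{BMV}, where the symmetric case was left open. The real examples of \cite{DL} concern the $L^p$ norm in both variables.

\section{Notations}

Let $(\lambda_k,\varphi_k)$ be the Dirichlet eigenpairs of $-\Delta$, orthonormal in $H=L^2(\Omega)$, and write $v_k=\langle v,\varphi_k\rangle$. For $m\ge1$ put $\Lambda=m-\Delta$ and $\ell_k=\lambda_k+m$. We equip $V=H^1_0(\Omega)$ and $V^*=H^{-1}(\Omega)$ with the norms
\[
\|v\|_V^2=\sum\ell_kv_k^2,\qquad \|v\|_{V^*}^2=\sum\ell_k^{-1}v_k^2 .
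\]
Then $\|v\|_{\cH^s}^2\simeq\sum\ell_k^sv_k^2$.

The Gagliardo--Nirenberg inequality gives $\|v\|_{L^{2r/(r-2)}}\le Cm^{-(1-N/r)/2}\|v\|_V$. By \eqref{low} we can therefore fix $m$ so large that the lower-order part of $L$ has norm at most $\lambda/2$ from $V$ to $V^*$. The operator $A(t)=\lambda m-L$ then satisfies
\begin{equation}\label{A}
\langle A(t)v,v\rangle\ge\tfrac\lambda2\|v\|_V^2,\qquad \|A(t)v\|_{V^*}\le2\mu\|v\|_V .
\end{equation}
This is the only property of $L$ needed in Theorems~\ref{known} and \ref{cont}.

Let $y=y_0+I^\al g$ with $g$ bounded, and extend $y$ by $y_0$ to earlier times. At continuity points of $g$ we have Marchaud's formula \cite[\S6.1]{SKM}
\[
g(t)=\da y(t)=\frac{\al}{\Gamma(1-\al)}\int_{-\infty}^t\frac{y(t)-y(t')}{(t-t')^{1+\al}}\,dt',
\]
where the integral is improper at $t'=t$. We often translate a distinguished final time to $0$ and put $t=-e^{-\tau}$. For $F(\tau)=y(t)$ the formula becomes $\da y=e^{\al\tau}\cD F$, where
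\[
\cD F(\tau)=\int_0^\infty\big(F(\tau)-F(\tau-h)\big)\nu(h)\,dh,\qquad \nu(h)=\frac{\al}{\Gamma(1-\al)}\frac{e^h}{(e^h-1)^{1+\al}} .
\]
The kernel $\nu$ is decreasing. It is of order $h^{-1-\al}$ at $0$ and of order $e^{-\al h}$ at infinity. Hence $m_1=\int h\nu\,dh$ and $\int h^2\nu\,dh$ are finite, and
\begin{equation}\label{Phi}
\Phi(\ep):=\int_0^\infty(e^{\ep h}-1)\nu(h)\,dh\le C\ep\quad(0<\ep\le\al/2),\qquad \cD e^{-\ep\tau}=-\Phi(\ep)e^{-\ep\tau}.
\end{equation}

\section{Approximate solutions}

If $y=I^\al g$, the usual energy inequality (see \cite[Lemma 2]{KY}) implies $I^\beta(yg)\ge0$ for $\beta\ge\al$. The next lemma replaces this for $\beta<\al$. Its idea is that a mode of size $\ell$ in the spectrum is active during only about $\log M$ dyadic time scales, and on this window the memory term provides a Poincar\'e inequality.

\begin{lem}\label{key}
There is $c_0=c_0(\al)\in(0,\frac12]$ such that the following holds. Let $M\ge e$, $0<\sigma\le c_0/\log^2M$ and $\beta=\al(1-\sigma)$. If $g\in L^\infty(0,T)$, $y=I^\al g$ and $\ell>0$, then
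\[
I^\beta\Big(yg+\ell y^2+\frac{g^2}{M\ell}\Big)(t)\ge0\qquad\text{for all }t\in(0,T].
\]
\end{lem}

\begin{proof}
By bounded approximation we may take $g\in C_0^\infty(0,T)$. We translate the time $t$ to $0$, and by dilating time we reduce to $\ell=1$. Then $F(\tau)=y(-e^{-\tau})$ vanishes for very negative $\tau$, $F'=O(e^{-\tau})$, and $F$ tends to $F_\infty=y(0)$. Put $\ep=\al-\beta$. We have to show that $Q+P_1+P_2\ge0$, where
\[
Q=\int_{\mathbb R}e^{\ep\tau}F\,\cD F\,d\tau,\qquad P_1=\int_{\mathbb R}e^{-\beta\tau}F^2d\tau,\qquad P_2=\frac1M\int_{-\infty}^0|t|^{\beta-1}g^2dt .
\]
In this proof $C$ depends only on $\al$.

We have $2F\cD F=\cD(F^2-F_\infty^2)+\int(F(\tau)-F(\tau-h))^2\nu\,dh$. By Fubini's theorem,
\begin{equation}\label{id}
2Q=E-\Phi(\ep)\int_{\mathbb R}e^{\ep\tau}(F^2-F_\infty^2)\,d\tau,\qquad E=\iint e^{\ep\tau}\big(F(\tau)-F(\tau-h)\big)^2\nu(h)\,dh\,d\tau .
\end{equation}
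Let $S=\lceil\al^{-1}\log M\rceil$, and take $c_0$ so small that $\ep S\le1$. We split the integral in \eqref{id} at $0$ and at $S$. The part over $(-\infty,0)$ is at most $P_1$.

For $j\ge0$ let $E_j=\int_j^{j+1}\int_{j-1}^j|F(\tau)-F(\tau')|^2d\tau'd\tau$. Since $\nu\ge\nu(2)$ on $(0,2)$, we have $\sum_jE_j\le CE$. Minkowski's inequality gives $\|F\|_{L^2(j,j+1)}\le\|F\|_{L^2(j-1,j)}+E_j^{1/2}$. Hence
\begin{equation}\label{chain}
\|F\|^2_{L^2(j,j+1)}\le C(P_1+SE),\qquad 0\le j\le S,
\end{equation}
and the part over $(0,S)$ is at most $CS(P_1+SE)$.

Proposition~\ref{hardy}(a) states that $\int e^{(\al+\ep)\tau}|F-F_\infty|^2d\tau\le CMP_2$. Since $M\le e^{\al S}$, this implies
\begin{equation}\label{tail}
\int_S^\infty e^{\ep\tau}e^{\al(\tau-S)}|F-F_\infty|^2d\tau\le CP_2 .
\end{equation}
From \eqref{chain} with $j=S$ and \eqref{tail} we get $F_\infty^2\le C(P_1+SE+P_2)$. For $\tau>S$,
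\[
F^2-F_\infty^2\le e^{-\al(\tau-S)}F_\infty^2+2e^{\al(\tau-S)}|F-F_\infty|^2 .
\]
So the part over $(S,\infty)$ is at most $C(P_1+SE+P_2)$.

Inserting the three bounds into \eqref{id} and using \eqref{Phi}, we obtain
\[
2(Q+P_1+P_2)\ge(1-C\ep S^2)(E+2P_1+2P_2).
\]
The right-hand side is nonnegative if $c_0$ is small enough.
\end{proof}

From now on $c_\al=c_0/81$, $\sigma=c_\al/\log^2(2K)$ and $\beta_0=\al(1-\sigma)$. Lemma~\ref{key} applies with $M=512K^2$, because $\log M\le9\log(2K)$.

Assume that $u_0=0$ and $f\in L^\infty(0,T;V^*)$. Let $\pi_n$ be the projection onto the span of $\varphi_1,\dots,\varphi_n$. We define $u^n$ with values in this span by
\[
u^n=I^\al g^n,\qquad g^n=\pi_n(f+\lambda mu^n-Au^n).
\]
This is a linear Volterra system with bounded coefficients. Picard iteration gives a unique continuous solution, and $g^n$ is bounded.

\begin{lem}\label{gal}
With $C$ independent of $n$ and of $t\in(0,T]$,
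\[
I^{\beta_0}\|u^n\|_V^2(t)\le C\,I^{\beta_0}\|f\|_{V^*}^2(t).
\]
\end{lem}

\begin{proof}
Put $h=f+\lambda mu^n$. We apply Lemma~\ref{key} to the $k$-th coefficient of $u^n$ with $\ell=\lambda\ell_k/8$ and sum over $k$:
\[
I^{\beta_0}\Big(\langle g^n,u^n\rangle+\frac\lambda8\|u^n\|_V^2+\frac8{M\lambda}\|g^n\|_{V^*}^2\Big)\ge0 .
\]
By \eqref{A},
\[
\langle g^n,u^n\rangle\le\frac2\lambda\|h\|_{V^*}^2-\frac{3\lambda}8\|u^n\|_V^2,\qquad \|g^n\|_{V^*}^2\le2\|h\|_{V^*}^2+8\mu^2\|u^n\|_V^2 .
\]
Since $64\mu^2/(M\lambda)=\lambda/8$, it follows that
\begin{equation}\label{pre}
I^{\beta_0}\big(\|u^n\|_V^2+\|g^n\|_{V^*}^2\big)\le CI^{\beta_0}\|h\|_{V^*}^2\le CI^{\beta_0}\big(\|f\|_{V^*}^2+\|u^n\|_H^2\big).
\end{equation}
Proposition~\ref{hardy}(b), summed over the modes, bounds $\|u^n(t)\|_H^2$ by a multiple of the left-hand side. The generalized Gronwall lemma \cite[Proposition 6]{KY} then gives
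\[
\|u^n\|_H^2\le\sum_{j\ge1}C^jI^{j\beta_0}\|f\|_{V^*}^2\le CI^{\beta_0}\|f\|_{V^*}^2 .
\]
We insert this into \eqref{pre} and use that $I^{2\beta_0}\le CI^{\beta_0}$ on nonnegative functions.
\end{proof}

\section{Weak solutions}

\begin{lem}\label{weak}
Let $u$ be the weak solution with $u_0=0$ and $f\in L^2(0,T;V^*)$. For $\beta\ge\beta_0$ and every $t\in(0,T]$,
\begin{equation}\label{weighted}
I^\beta\big(\|u\|_V^2+\|\da u\|_{V^*}^2\big)(t)\le CI^\beta\|f\|_{V^*}^2(t).
\end{equation}
If in addition $\beta<2\al$ and the right-hand side is finite, then $u(t)=I^\al\da u(t)$ satisfies
\begin{equation}\label{point}
\|u(t)\|^2_{\cH^{1-\beta/\al}}\le CI^\beta\|f\|_{V^*}^2(t).
\end{equation}
\end{lem}

\begin{proof}
First let $f$ be bounded. By Lemma~\ref{gal} a subsequence of $u^n$ converges weakly in $L^2(0,T;V)$. For fixed $j$ we pass to the limit in $\pi_ju^n=I^\al\pi_j(f+Lu^n)$. The limit is a weak solution, so it equals $u$. Weak lower semicontinuity and the identity $\da u=Lu+f$ give \eqref{weighted} for $\beta=\beta_0$.

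For general $f$ we truncate $f$ and use Theorem~\ref{known} and Fatou's lemma. For larger $\beta$ we apply $I^{\beta-\beta_0}$. Finally, Proposition~\ref{hardy}(b) with $\ell=\ell_k$, summed over $k$, gives \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
Uniqueness follows from Theorem~\ref{known}, applied to the difference of two solutions.

We begin with $u_0=0$. For $0<\beta\le1$ the Hardy--Littlewood rearrangement inequality gives
\begin{equation}\label{lor}
\sup_tI^\beta\|f\|_{V^*}^2(t)\le C\|f\|^2_{L^{2/\beta,2}(0,T;V^*)} .
\end{equation}
If $p=q=2$, then \eqref{est} is \eqref{point} with $\beta=1$. Otherwise choose
\[
\beta_0<\beta_1<2/p<\beta_2<\min(1,2\al).
\]
By \eqref{point} and \eqref{lor}, the map $f\mapsto u(t)$ is bounded from $L^{2/\beta_i,2}(0,T;V^*)$ to $\cH^{1-\beta_i/\al}$ for $i=1,2$, uniformly in $t$. Real interpolation and reiteration \cite[Theorems 3.5.3 and 5.3.1]{BL} show that it is uniformly bounded from $L^{p,q}(0,T;V^*)$ to $B^s_q$.

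If $f$ is bounded, then $u$ is bounded in $\cH^\sigma$ by \eqref{point}. By \eqref{weighted} and Proposition~\ref{hardy}(c) it is also continuous in $V^*$, with $u(0)=0$. Hence it is continuous in $B^s_q$. Bounded functions are dense in $L^{p,q}$, so the assertion follows for all $f$.

Now let $u_0\in B^s_q$ and put $z(t)=E_\al(-t^\al\Lambda)u_0$. Then $\da z=-\Lambda z$ with initial value $u_0$. Let $\mathcal K(\rho)$ be the $K$-functional of $u_0$ for the couple $(V^*,V)$, so that $\mathcal K(\rho)^2\simeq\sum\min(\ell_k^{-1},\rho^2\ell_k)u_{0,k}^2$. Proposition~\ref{ml} gives
\[
\|z(t)\|_V\le Ct^{-\al}\mathcal K(t^\al).
\]
The right-hand side is nonincreasing, and $\frac{1+s}2=1-\frac1{\al p}$. Therefore $\|z\|_{L^{p,q}(0,T;V)}\le C\|u_0\|_{B^s_q}$. The operators $E_\al(-t^\al\Lambda)$ are uniformly bounded on $B^s_q$, and finite sums of eigenfunctions are dense there. So $z\in C([0,T];B^s_q)$ and $z(0)=u_0$. We take $u=z+v$, where $v$ is the solution with zero initial value and source $f+(L+\Lambda)z\in L^{p,q}(0,T;V^*)$. This proves existence, continuity and \eqref{est}.

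Let $s>0$, and let $v_h$ be the solution with zero initial value and source $h$. By Proposition~\ref{hardy}(c), \eqref{weighted} and \eqref{lor}, the maps
\[
h\mapsto I^\al h(t)-I^\al h(t'),\qquad h\mapsto v_h(t)-v_h(t')
\]
have norm at most $C|t-t'|^{\al-\beta_i/2}$ from $L^{2/\beta_i,2}(0,T;V^*)$ to $V^*$. We interpolate and apply the result to $z=u_0-I^\al\Lambda z$ and to $v$. This bounds $u$ in $C^{\al-1/p}([0,T];V^*)$. Since $\al-1/p=\al(1+s)/2$, the inequality
\[
\|w\|_H\le C\|w\|_{V^*}^{s/(1+s)}\|w\|_{B^s_q}^{1/(1+s)},\qquad w=u(t)-u(t'),
\]
gives the H\"older estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $f=f_1+f_2$ with $f_2\in L^p(0,T;H)$. Let $z$ solve $\da z+\Lambda z=f_2$ with zero initial value. By Proposition~\ref{ml} and Young's inequality, $z\in C([0,T];H)$, $z(0)=0$, and $z\in L^{p'}(0,T;V)$ for some exponent $p'>2/\al$. The source for $u-z$ is $f_1+(L+\Lambda)z\in L^{2/\al,2}(0,T;V^*)$, so Theorem~\ref{cont} applies with $s=0$ and $q=2$.
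\end{proof}

\section{Irregular solutions}

For Theorem~\ref{sharp} we first work on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ with the normalized $L^2$ norm $\|\cdot\|$, and for times $t=-e^{-\tau}\in(-1,0)$. Alternating shears of increasing frequency, and transfer from one Fourier mode to another, are familiar in the study of passive scalars; see \cite{EL,R}. What is particular here is that each transfer must be slow in $\tau$. A transfer of duration $R$ loses only a fraction $O(1/R)$ of the amplitude to the memory term.

Let $M$ be a large integer. Until the end of the proof of Lemma~\ref{casc}, the constants $C$ and the lower bound on $M$ depend only on $\al$. Put
\[
R=\tfrac2\al\log M,\qquad \tau_k=kR,\qquad \kappa=M^{-3/2},\qquad d_k(\tau)=\kappa e^{-\al\tau}M^{2k+2}=M^{\frac12-2(\tau-\tau_k)/R}.
\]
Let $\eta_j=(M^j,0)$ for even $j$ and $\eta_j=(0,M^j)$ for odd $j$. Let $\xi_k=\eta_0+\dots+\eta_k$ and $e_k=e^{i\xi_k\cdot x}$, and let $J$ be the rotation by a right angle. Then
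\[
M^k\le|\xi_k|\le2M^k,\qquad |\eta_{k+1}\cdot J\xi_k|\ge M^{2k+1}.
\]
Let $\Pi_k$ be the Fourier projection onto the frequencies $\xi_k+\mathbb Z\eta_{k+1}+\mathbb Z\eta_{k+2}$. These sets decrease with $k$. Apart from $\xi_k$, all frequencies in the $k$-th set have length at least $M^{k+1}/2$.

Choose a smooth odd $2\pi$-periodic function $\gamma$ with $\gamma(X)=X$ for $|X|\le\pi-R^{-2}$ and
\[
|\gamma|\le\pi,\qquad |\gamma'|\le CR^2,\qquad |\gamma''|\le CR^4 .
\]
Let $G$ be its periodic primitive with $G(0)=0$. Fix a smooth function $\theta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[\frac34,\infty)$, and put $\theta_k(\tau)=\theta((\tau-\tau_k)/R)$. For $\tau_k\le\tau\le\tau_{k+1}$ define
\[
\psi(x,\tau)=\frac{m_1\theta_k'(\tau)e^{\al\tau}}{\kappa\,\eta_{k+1}\cdot J\xi_k}\,G(\eta_{k+1}\cdot x).
\]
This function is smooth, and $|\psi|\le CM^2/R\le M^2$. Let $w$ be the complex solution of
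\begin{equation}\label{tor}
\da w=\kappa\dv\big((I+\psi J)\nabla w\big),\qquad w|_{t=-1}=e_0,
\end{equation}
extended by $e_0$ to $\tau\le0$.

The right-hand side equals $\kappa\Delta w+\kappa\nabla\psi\cdot J\nabla w$. Duhamel's formula and Proposition~\ref{ml}, used in $H^j(\mathbb T^2)$, show that $w$ and $\da w$ belong to $C([-1,0);H^j(\mathbb T^2))$ for every $j$. Thus \eqref{tor} holds pointwise in the form $\cD w=\kappa e^{-\al\tau}\dv((I+\psi J)\nabla w)$.

Put $Z_k=\widehat w(\tau_k,\xi_k)$ and $\rho_k(\tau)=e^{-\frac\al2(\tau-\tau_k+R/16)}$. Note that $\rho_k(\tau_k)=M^{-1/16}$.

\begin{lem}\label{casc}
If $M$ is large, then for all $k\ge0$ we have $|Z_{k+1}-Z_k|\le C|Z_k|/R$ and
\begin{equation}\label{ind}
\|\Pi_kw(\tau)-Z_ke_k\|\le|Z_k|\rho_k(\tau)\qquad\text{for }\tau\le\tau_k .
\end{equation}
\end{lem}

\begin{proof}
For $k=0$, \eqref{ind} holds with $Z_0=1$. Assume that it holds for some $k$, with $Z_k\ne0$.

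\emph{Step 1: transfer.} Put $W=e_k\exp(i\theta_k(\tau)\gamma(\eta_{k+1}\cdot x))$ for all real $\tau$. Since $|\partial_\tau^2W|\le CR^{-2}$, Taylor's formula gives $|\cD W-m_1\partial_\tau W|\le CR^{-2}$. On $[\tau_k,\tau_{k+1}]$ the definition of $\psi$ gives
\[
\kappa e^{-\al\tau}\nabla\psi\cdot J\nabla W=m_1\partial_\tau W .
\]
The term $\kappa e^{-\al\tau}|\Delta W|$ is at most $4M^{-2}d_k\le4M^{-3/2}$ on the first half of this interval. On the second half it is at most $CR^4d_k\le CR^4M^{-1/2}$. So $W$ solves the equation on $[\tau_k,\tau_{k+1}]$ up to an error bounded by $CR^{-2}$.

On this interval $\Pi_k$ commutes with multiplication by $\psi$, so $\Pi_kw$ solves the equation exactly. Since $J$ is skew, $F=\Pi_kw-Z_kW$ satisfies
\[
\re(\cD F,F)\le CR^{-2}|Z_k|\,\|F\| .
\]
Take $B=|Z_k|(\rho_k+C_1R^{-1}e^{(\tau-\tau_k)/R})$. By \eqref{ind}, $\|F\|<B$ for $\tau\le\tau_k$. We have $\cD e^{\tau/R}\ge(CR)^{-1}e^{\tau/R}$. For $\tau\ge\tau_k$ we also have $|\cD\rho_k|\le CM^{-1/16}\le R^{-2}$. If $C_1=C_1(\al)$ is large, Proposition~\ref{comp} applies and yields
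\begin{equation}\label{tr}
\|\Pi_kw-Z_kW\|\le C|Z_k|/R\qquad\text{on }[\tau_k,\tau_{k+1}].
\end{equation}
At $\tau_{k+1}$ the functions $W$ and $e_{k+1}$ agree outside a set of relative measure at most $R^{-2}$. Hence $\|W-e_{k+1}\|\le2/R$ there, and $|Z_{k+1}-Z_k|\le C|Z_k|/R$.

\emph{Step 2: removal of the error.} Let $\tau_*=\tau_k+3R/4$ and
\[
\rho_*(\tau)=e^{-\frac\al2(\tau-\tau_*)}=M^{-3/16}\rho_{k+1}(\tau).
\]
By \eqref{ind} and \eqref{tr},
\begin{equation}\label{hist}
\|\Pi_kw(\tau)\|\le2|Z_k|\max(1,\rho_*(\tau))\qquad\text{for }\tau\le\tau_{k+1}.
\end{equation}
Write $\Pi_{k+1}w=ye_{k+1}+Y$, where $y=\widehat w(\cdot,\xi_{k+1})$. Both $|y|$ and $\|Y\|$ obey the bound \eqref{hist}. On $[\tau_*,\tau_{k+1}]$ we have $\psi=0$, so the modes decouple.

The frequencies of $Y$ have length at least $M^{k+2}/2$. On this interval, therefore,
\[
\re(\cD Y,Y)\le-\tfrac14M^2d_k\|Y\|^2\le-\tfrac14M^{1/2}\|Y\|^2 .
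\]
Since $\frac14M^{1/2}>\Phi(\al/2)$, Proposition~\ref{comp} with $B=3|Z_k|\rho_*$ gives $\|Y\|\le3|Z_k|\rho_*$ for all $\tau\le\tau_{k+1}$.

On the same interval $\da y=-\kappa|\xi_{k+1}|^2y$. With $t_*=-e^{-\tau_*}$ we have $\kappa|\xi_{k+1}|^2|t_*|^\al\le4d_k(\tau_*)=4/M$. Also $\rho_*=|t/t_*|^{\al/2}$. After dilating $t_*$ to $-1$, Proposition~\ref{loc} gives $|y-Z_{k+1}|\le C|Z_k|\rho_*$ for $\tau\le\tau_{k+1}$.

Altogether,
\[
\|\Pi_{k+1}w-Z_{k+1}e_{k+1}\|\le CM^{-3/16}|Z_k|\rho_{k+1}\le|Z_{k+1}|\rho_{k+1}
\]
if $M$ is large. This is \eqref{ind} for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $M=\lfloor K^{1/9}\rfloor$ and $t_k=-e^{-\tau_k}$. By Lemma~\ref{casc}, $|Z_k|\ge e^{-C_2k/R}$ with $C_2=C_2(\al)$, and $|\widehat w(t_k,\xi_{k+1})|\le M^{-1/16}|Z_k|$. Hence one of the two real solutions $U=\re w$ and $U=\operatorname{Im}w$ satisfies
\begin{equation}\label{jump}
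|\widehat U(t_{k+1},\xi_{k+1})-\widehat U(t_k,\xi_{k+1})|\ge\tfrac14e^{-C_2k/R}\qquad\text{for infinitely many }k.
\end{equation}
Sections 3 and 4 use only \eqref{A}, so they apply on the torus. Let $U_0$ be the initial value of $U$. Then $U-U_0$ has a bounded source. Thus $U$ is continuous in $L^2$ up to $t=0$, and $I^\beta\|\nabla U\|^2$ is bounded for some $\beta<\al$.

Next we make the matrix symmetric. Let $n=\nabla U/|\nabla U|$, with $n=(1,0)$ where $\nabla U=0$, and set
\[
a=\kappa\big[n\otimes n+\psi(n\otimes Jn+Jn\otimes n)+(1+\psi^2)Jn\otimes Jn\big].
\]
Then $a\nabla U=\kappa(I+\psi J)\nabla U$. The matrix $a/\kappa$ has determinant $1$ and trace $2+\psi^2$, so the ellipticity ratio is at most $(2+M^4)^2\le K$. If $N>2$, we regard $U$ as independent of $x_3,\dots,x_N$ and complete $a$ by the block $\kappa I$.

Finally we localize. Choose $\chi\in C_0^\infty(\mathbb R^N)$ with $\sum_{j\in\mathbb Z^N}\chi(x+2\pi j)=1$. Translations and dilations of $x$ and $t$ multiply $a$ only by a constant. So we may assume that $\operatorname{supp}\chi\subset\Omega$ and that the time interval is $(-1,0)$.

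Let $z$ solve $\da z+\Lambda z=a\nabla U\cdot\nabla\chi$ in $\Omega$ with zero initial and boundary values. By Proposition~\ref{ml} and the Cauchy--Schwarz inequality,
\[
\|z\|_V\le CI^{\al/2}\|\nabla U\|\le C\big(I^\beta\|\nabla U\|^2\big)^{1/2}\le C .
\]
The function $u=\chi(U-U_0)+z$ is then the weak solution with zero initial value and source
\[
f=\dv\big(a\nabla(\chi U_0)-Ua\nabla\chi-a\nabla z\big)-\Lambda z\in L^\infty(-1,0;V^*).
\]
By Theorem~\ref{cont} it is continuous in $H$. Interpolation between $H$ and $V$ gives $|\int_\Omega ve^{-i\xi\cdot x}dx|\le C|\xi|^{-s}\|v\|_{\cH^s}$ for $0\le s\le1$, with $\cH^1=V$. Put
\[
\delta_k=(2\pi)^{-N}\Big|\int_\Omega\big(u(t_{k+1})-u(t_k)\big)e^{-i\xi_{k+1}\cdot x}dx\Big| .
\]
By \eqref{jump} and the bound on $z$, we have $\delta_k\ge\frac14e^{-C_2k/R}-CM^{-k}$ for infinitely many $k$.

If $u$ were bounded in $\cH^s$, we would have $\delta_k\le CM^{-sk}=Ce^{-\al sRk/2}$. If $u$ were $s$-H\"older continuous in $H$, we would have $\delta_k\le Ce^{-sRk}$. Both are impossible when $s>2C_2/(\al R^2)$. Since $R$ is comparable to $\log K$, the theorem follows.
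\end{proof}

For Theorem~\ref{nomr} we iterate a lamination, using the corrector method of homogenization \cite{T}; compare the iterated constructions in \cite{AV,DL}. The point is that a fast mode created by a short pulse survives for a while after the pulse has ended.

Let $\Psi\ge1$ and $P=8\Psi^2$. Now let $\psi$ be the $P$-periodic function of time that equals $\Psi$ on $(0,1)$ and $0$ on $(1,P)$. Let $\zeta$ be the convolution of $\psi$ with $t_+^{\al-1}E_{\al,\al}(-t_+^\al)$, a kernel that is positive on $(0,\infty)$ and has integral $1$. Then $\zeta$ is periodic and locally absolutely continuous, and
\[
\da\zeta+\zeta=\psi,\qquad 0\le\zeta\le\Psi,\qquad \zeta\ge c_1\Psi\ \text{ on }(1,2),
\]
where $c_1=c_1(\al)>0$ and $\da$ is the Marchaud derivative (the ordinary one if $\al=1$).

Let $d$ be $P$-periodic and equal to $2\Psi^2$ on $(0,1)$, to $1$ on $(1,2)$, and to a constant on $(2,P)$. We choose the constant so that $\omega=d-1-\frac12\psi\zeta$ has mean zero; it lies in $[\frac34,1]$. With $\mathbf e_i$ the coordinate vectors, put
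\[
a^\ep=I+(d-1)\,\mathbf e_1\otimes\mathbf e_1+\psi\cos(x_2/\ep)(\mathbf e_1\otimes\mathbf e_2+\mathbf e_2\otimes\mathbf e_1).
\]
Here and below $d,\psi,\zeta,\omega$ are evaluated at $t/\ep^{2/\al}$. The eigenvalues of $a^\ep$ lie in $[\frac13,3\Psi^2]$.

\begin{lem}\label{lam}
Let $a$ be symmetric with eigenvalues in $[\frac13,3\Psi^2]$, and suppose that $a=I$ for $t$ in a measurable set $E$. Let $a_\ep=a^\ep$ for $t\in E$ and $a_\ep=a$ otherwise. Let $u$ and $u_\ep$ be the corresponding solutions with the same source and zero initial value. Then, as $\ep\to0$,
\[
\nabla u_\ep-\nabla u+\mathbf 1_E\,\zeta\cos(x_2/\ep)\,\partial_1u\ \mathbf e_2\longrightarrow0\quad\text{in }L^2(\Omega\times(0,T)).
\]
\end{lem}

\begin{proof}
For $i=1,2$ choose $\phi_i\in C_0^\infty(\Omega\times(0,T))$ within $\delta$ of $\mathbf 1_E\partial_iu$ in $L^2$. Put $X=x_2/\ep$ and
\[
v=-\ep\zeta\phi_1\sin X,\qquad z=I^\al(\omega\,\partial_1\phi_1).
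\]
Since $\omega\rightharpoonup0$ and $I^\al$ is compact on $L^2(0,T)$, we have $z\to0$ in $L^2(0,T;V)$. Marchaud's formula (the product rule if $\al=1$) gives
\[
\da v=-\ep^{-1}(\psi-\zeta)\phi_1\sin X+O(\ep).
\]
Up to an error of size $C\delta+o(1)$ in $L^2$, with $C$ independent of $\delta$, the field $a_\ep\nabla(u+v+z)-a\nabla u$ equals
\[
\big(\omega\phi_1+\psi\phi_2\cos X-\tfrac12\psi\zeta\phi_1\cos2X\big)\mathbf e_1+(\psi-\zeta)\phi_1\cos X\,\mathbf e_2 .
\]
The divergence of this field is $\da(v+z)+o(1)$ in $L^2(0,T;V^*)$. Indeed, the remaining terms are $O(\ep)$ or are bounded functions of time multiplied by a fixed test function and by $\cos X$ or $\cos 2X$.

The energy estimate now gives $\limsup\|u_\ep-u-v-z\|_{L^2(0,T;V)}\le C\delta$. Since $\nabla v=-\zeta\phi_1\cos X\,\mathbf e_2+O(\ep)$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nomr}]
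Fix a test function $f\ne0$, and start with $a_0=I$ and $E_0=(0,T)$. Suppose that $a_n=I$ on $E_n$. Let $u_n$ be the corresponding solution and $\mathcal E_n=\int_{E_n}\|\nabla u_n\|_H^2dt$. Relabel the coordinates so that $\int_{E_n}\|\partial_1u_n\|_H^2dt\ge\mathcal E_n/N$. We apply Lemma~\ref{lam} with $E=E_n$, and put $a_{n+1}=a_\ep$ and
\[
E_{n+1}=\{t\in E_n:\ t/\ep^{2/\al}\in(1,2)+P\mathbb Z\}.
\]
Then $a_{n+1}=I$ on $E_{n+1}$.

As $\ep\to0$, we have $|E_{n+1}|\to|E_n|/P$ and $\nabla u_{n+1}\rightharpoonup\nabla u_n$. Moreover, the lower limit of $\mathcal E_{n+1}$ is at least $c_1^2\Psi^2\mathcal E_n/(2PN)$. Put $c_2=c_1^2/(32N)$, which does not depend on $\Psi$. We can fix $\ep$ so that $|E_{n+1}|\le2|E_n|/P$, $\mathcal E_{n+1}\ge c_2\mathcal E_n$ and
\[
\Big|\int_{E_j}(\nabla u_{n+1}-\nabla u_n,\nabla u_j)\,dt\Big|\le2^{-n-2}\mathcal E_j\qquad\text{for all }j\le n .
\]
The matrices $a_n$ converge almost everywhere to a symmetric elliptic matrix $a$. By the energy estimate, $u_n$ converges in $L^2(0,T;V)$ to the solution $u$ for $a$.

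Summing the last inequalities gives $\int_{E_j}(\nabla u,\nabla u_j)\,dt\ge\mathcal E_j/2$. Hence $\int_{E_j}\|\nabla u\|_H^2dt\ge\mathcal E_j/4$. By H\"older's inequality,
\[
\|\nabla u\|^2_{L^p(0,T;H)}\ge\tfrac14\mathcal E_j|E_j|^{2/p-1}\ge\tfrac14\mathcal E_0T^{2/p-1}\big(c_2(P/2)^{1-2/p}\big)^j .
\]
If $\Psi$ is large, the right-hand side tends to infinity with $j$.
\end{proof}

\section{Appendix}

We gather here the auxiliary facts used above. Part (a) of the first one is a Hardy inequality.

\begin{prop}\label{hardy}
Let $0<\beta<2\al$, $g\in L^1(0,T)$ and $y=I^\al g$, both extended by zero to negative times. Put $\mathcal G=I^\beta|g|^2$. At times where $\mathcal G$ is finite, the following hold with constants locally bounded in $\beta$.
\begin{enumerate}
\item[(a)] $\int_{-\infty}^{t_0}(t_0-t)^{\beta-2\al-1}|y(t)-y(t_0)|^2dt\le C\mathcal G(t_0)$.
\item[(b)] $\ell^{1-\beta/\al}|y(t_0)|^2\le CI^\beta(\ell|y|^2+\ell^{-1}|g|^2)(t_0)$ for every $\ell>0$.
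\item[(c)] $|y(t)-y(t')|^2\le C|t-t'|^{2\al-\beta}(\mathcal G(t)+\mathcal G(t'))$, also for functions with values in a Hilbert space.
\end{enumerate}
\end{prop}

\begin{proof}
Translate $t_0$ to $0$. For $t<0$,
\[
y(t)-y(0)=|t|^\al\int_0^\infty k(\rho)g(\rho t)\,d\rho,\qquad k(\rho)=\frac{(\rho-1)_+^{\al-1}-\rho^{\al-1}}{\Gamma(\al)} .
\]
The integral $\int_0^\infty|k(\rho)|\rho^{-\beta/2}d\rho$ is finite, so Minkowski's inequality gives (a).

For $\ell=1$, (b) follows from (a) and the bound $|y(0)|^2\le2\int_{-2}^{-1}(|y|^2+|y-y(0)|^2)\,dt$. The general case follows by dilating time.

For (c), let $\delta=t-t'>0$. Apply the Cauchy--Schwarz inequality on $(t',t)$ with the weight of $\mathcal G(t)$, and on $(0,t')$ with the weight of $\mathcal G(t')$. The resulting factors are
\[
\int_0^\delta\rho^{2\al-1-\beta}d\rho\qquad\text{and}\qquad\int_0^\infty\big(\rho^{\al-1}-(\rho+\delta)^{\al-1}\big)^2\rho^{1-\beta}d\rho .
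\]
Both are finite multiples of $\delta^{2\al-\beta}$.
\end{proof}

\begin{prop}[see \cite{SY}]\label{ml}
For $x\ge0$, the Mittag-Leffler functions $E_\al(-x)$ and $E_{\al,\al}(-x)$ are positive and at most $C/(1+x)$. The solution of $\da z+\Lambda z=h$ with initial value $z_0$ is
\[
z(t)=E_\al(-t^\al\Lambda)z_0+\int_0^tS(t-t')h(t')\,dt',\qquad S(t)=t^{\al-1}E_{\al,\al}(-t^\al\Lambda).
\]
Consequently $\|S(t)\|_{H\to H}\le Ct^{\al-1}$ and $\|S(t)\|_{H\to V}\le Ct^{\al/2-1}$.
\end{prop}

\begin{prop}\label{comp}
Let $F$ be a continuous function on $(-\infty,\tau'']$ with values in a Hilbert space, and let $B>0$ be continuous. Assume that $\cD F$ and $\cD B$ exist on $(\tau',\tau'']$ and that $\|F\|<B$ on $(-\infty,\tau']$. Assume also that $\re(\cD F,F)<\|F\|\,\cD B$ at every point of $(\tau',\tau'']$ where $\|F\|=B$. Then $\|F\|<B$ on $(-\infty,\tau'']$.
\end{prop}

\begin{proof}
At a first point $\tau$ where $\|F\|=B$, we would have
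\[
\re\big(F(\tau)-F(\tau-h),F(\tau)\big)\ge\|F(\tau)\|\big(B(\tau)-B(\tau-h)\big)\qquad\text{for all }h>0 .
\]
Integrating against $\nu$ contradicts the hypothesis.
\end{proof}

\begin{prop}\label{loc}
Let $-1<t_2<0$. Let $y$ be constant before some initial time, and equal to this constant plus $I^\al$ of a bounded function afterwards. Assume that $|y(t)|\le\max(1,|t|^{\al/2})$ for $t\le t_2$ and that $|\da y|\le1$ on $(-1,t_2)$. Then $|y(t)-y(t_2)|\le C|t|^{\al/2}$ for $t\le t_2$, with $C=C(\al)$.
\end{prop}

\begin{proof}
Only the case $t\ge-\frac12$ needs a proof. Separating the history before time $-1$, we have
\[
y(t)=\frac1{\Gamma(\al)}\int_{-1}^t(t-t')^{\al-1}(\da y+h)(t')\,dt',\qquad h(t)=\frac\al{\Gamma(1-\al)}\int_{-\infty}^{-1}\frac{y(t')\,dt'}{(t-t')^{1+\al}} .
\]
The growth assumption gives $|h(t)|\le C(1+t)^{-\al}$. So $\da y+h$ is integrable on $(-1,-\frac34)$ and bounded on $(-\frac34,t_2)$, with bounds depending only on $\al$. Hence $|y(t)-y(t_2)|\le C|t-t_2|^\al\le C|t|^{\al/2}$.
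\end{proof}

\end{document}
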